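\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\bias}{bias}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

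\title[Abelian anyons match anomalies at polynomial cost]{Abelian anyons match the anomalies of $(\Z/p)^n$ at polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An anomalous 2+1D symmetry enriched topological (SET) order is a gapped boundary of the 3+1D phase given by a class $\omega\in H^4(G,\C^\times)$. We ask how small such a boundary can be, and for $G=(\Z/p)^n$ we answer this up to an absolute constant in the exponent. If $\omega$ has a gapped boundary with $N$ ground states on the torus, then it has one with at most $N^C$ ground states whose anyons are abelian and are not permuted by the unbroken symmetry. For odd $p$, the least $N$ is determined up to a power by two partition functions of the bulk. When the symmetry must stay unbroken, we obtain a quasi-polynomial bound. We also prove a lower bound for every finite group, and find the least $N$ exactly for a family of anomalies.
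\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relation between a topological phase and its gapped boundaries has been a steady source of theorems on fusion categories. Kong and Zheng \cite{KZ} expressed it as the fully-faithfulness of the Drinfeld center, and Sun \cite{Sun} extended their theorem to anomaly-free 2+1D symmetry enriched topological (SET) orders, in the description of \cite{LKW}.

In general, an action of a finite group $G$ on a nondegenerate braided fusion category $\CB$ has an anomaly $\omega\in H^4(G,\C^\times)$ \cite{ENO}. The SET order is then itself a boundary, and its bulk is the 3+1D symmetry protected phase $\omega$ \cite{CBVF,BBCW}. The boundary determines the bulk. In the other direction, every $\omega$ has a boundary \cite{WWW,Ta}, and in fact infinitely many. What does the bulk know about the smallest of them?

To make this precise, define the \emph{index} $\ind(\omega)$ as the least rank of a category $\CB$ carrying an action with anomaly $\omega$. A boundary may also break $G$ to a subgroup $K$, and the least ground state degeneracy on the torus among all gapped boundaries is
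$$\ind_b(\omega)=\min_{K\le G}\ [G:K]\cdot\ind(\omega|_K).$$
Restricting to pointed categories whose objects are not permuted gives two larger numbers, $\ind^\pt(\omega)$ and $\ind_b^\pt(\omega)$. These belong to group cohomology (Definition \ref{def:ind}). By contrast, $\ind$ and $\ind_b$ are minima over all nondegenerate braided fusion categories, which are not classified.

The name comes from the period-index problem, whose analogy with anomalies was noted in \cite{CFT}. The order of $\omega$ is known to be controlled by the dimension of $\CB$ \cite{ENO}. Particular anomalies are known to constrain the anyons or the degeneracy \cite{CZBVB,HC,AT}. In one dimension less, the least rank of a module category over $\mathrm{Vec}_G^\alpha$ is compared in \cite{De} with the cost of killing $\alpha$ by a group extension. We know of no earlier two-sided estimate of the index in degree four.

Our main result is Theorem \ref{thm:main}. There is an absolute constant $C$ such that for every prime $p$, every $n$ and every anomaly $\omega$ of $G=(\Z/p)^n$,
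\begin{equation}\label{eq:intro}
\ind_b(\omega)\le\ind_b^\pt(\omega)\le\ind_b(\omega)^C,\qquad
\log_p\ind^\pt(\omega)\le 5C\big(\log_p\ind(\omega)\big)^2 .
\end{equation}
So non-abelian anyons and anyon permutations save at most a power in the size of a boundary. Nothing is assumed about the categories, not even unitarity, and only their rank enters. For odd $p$ we also read the index off the bulk. If $z(\omega)$ is the product of the normalized partition functions of $\omega$ on $T^4$ and on $S^1\times L(p,1)$, then
$$z(\omega)^{-1/11}\le\ind_b(\omega)\le z(\omega)^{-C'}$$
for an absolute constant $C'$ (Theorem \ref{thm:bulk}). Furthermore, every power of $p$ is the exact index of some anomaly killed by $p$ (Example \ref{ex:exact}), so no function of the period bounds the index. For almost all anomalies, $\ind_b(\omega)=|G|^{1-o(1)}$ (Proposition \ref{prop:generic}).

The proof has two halves. First we show, for any finite group, that each slant product $\iota_g\omega$ vanishes on a subgroup of index at most the rank of $\CB$. The physical idea, that an anomaly forces the symmetry to move its own defects, appears in \cite{HC,CZBVB}. Then we show that this condition alone forces $\omega$ to be the anomaly of a small pointed category, after a small breaking of the symmetry. The essential outside input is the recent theorem of Chen and Ye \cite{CY} that partition rank is linearly bounded by analytic rank. The decomposition it provides is not alternating. For $p=2,3$ it cannot be averaged over $S_4$, and it does not see Bockstein classes. We deal with both difficulties at linear cost.

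We do not settle the problem for arbitrary finite groups, where we prove only the lower bound. We also do not know whether the square in \eqref{eq:intro} is necessary.

Section \ref{sec:pre} recalls what we need on anomalies, group cohomology and multilinear forms. Section \ref{sec:defect} proves the lower bound. Section \ref{sec:main} proves the upper bounds and discusses their sharpness. Section \ref{sec:phys} explains the physical meaning.

\section{Anomalies and multilinear forms}\label{sec:pre}

Categories are over $\C$, and $\rk$ denotes the number of simple objects of a category or the rank of a linear map. We identify $\Q/\Z$ with the roots of unity by $e(x)=\exp(2\pi ix)$. For a finite group $G$ and $d>0$ we write
$$H^d(G)=H^d(G,\C^\times)=H^d(G,\Q/\Z)=\Hom(H_d(G,\Z),\Q/\Z),$$
and use additive notation.

\subsection{Actions on braided fusion categories}\label{sec:actions}

A \emph{metric group} $(A,q)$ is a finite abelian group with a quadratic form $q:A\to\Q/\Z$ whose polarization $b(x,y)=q(x+y)-q(x)-q(y)$ is nondegenerate. By \cite{EM}, quadratic forms on an abelian group $A$ are naturally the same as classes in $H^4(K(A,2),\Q/\Z)$. So $q$ and a class $w\in H^2(G,A)$ define a class $q(w)\in H^4(G)$. It is natural in $G$ and in $(A,q)$, and additive under orthogonal sums. If $q(x)=B(x,x)$ with $B$ bilinear, then $q(w)=B_*(w\cup w)$.

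Let $\CB$ be a nondegenerate braided fusion category. Let $P$ be the classifying space of the categorical 2-group of invertible $\CB$-module categories. We use the following facts from \cite[Sections 4, 7 and 8]{ENO}; see also \cite{DN,CGPW}.
\begin{enumerate}
\item The homotopy groups of $P$ are $\pi_1=\Aut^{br}(\CB)$, the group $\pi_2=A$ of invertible objects of $\CB$, and $\pi_3=\C^\times$. The action of $\pi_1$ on $\pi_3$ is trivial. Thus $P$ is the homotopy fiber of a map $\kappa:P_2\to K(\C^\times,4)$, where $P_2$ is the 2-truncation of $P$.
\item Braided actions of $G$ on $\CB$ correspond to maps $f:BG\to P_2$. The \emph{anomaly} of the action is $f^*\kappa\in H^4(G)$. It is the obstruction to a $G$-crossed braided extension.
\item If $f$ is trivial on $\pi_1$, it comes from a class $w\in H^2(G,A)$, and every $w$ occurs. The anomaly is then $q(w)$, where $q$ is the self-braiding of invertible objects.
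\end{enumerate}
A different sign convention in (3) replaces $q$ by $-q$ and changes nothing below. Every metric group $(A,q)$ comes from a pointed category $\CB$ of rank $|A|$.

\subsection{Slant products and symbols}

Let $g\in G$ have centralizer $H$, and let $\mu:\Z\times H\to G$ send $(m,h)$ to $g^mh$. For a cohomology class $c$ of $G$ with trivial coefficients, the \emph{slant product} $\iota_gc$ is the class on $H$ defined by
$$\mu^*c=1\times c|_H+t\times\iota_gc,$$
where $t$ generates $H^1(\Z,\Z)$. If $G$ is abelian, $\iota_g$ is dual to the Pontryagin product with $[g]\in H_1(G,\Z)$, and so it is additive in $g$.

Now let $G$ be a finite dimensional $\F_p$-vector space, let $V=H^1(G,\F_p)$ be its dual, and let $\beta$ be the Bockstein. The ring $H^*(G,\F_p)$ is $\Lambda(V)\otimes S(\beta V)$ for odd $p$. For $p=2$ it is $S(V)$, with $\beta v=v^2$. On this ring $\iota_g$ is the graded derivation with $\iota_gv=v(g)$ and $\iota_g\beta v=0$. Since $p$ kills $H^d(G)$, the inclusion $\F_p=\frac1p\Z/\Z\subset\Q/\Z$ induces a surjection
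$$j:H^d(G,\F_p)\to H^d(G),\qquad \ker j=\beta H^{d-1}(G,\F_p).$$

The \emph{symbol} of a class $c$ of degree $d$ is the alternating multilinear map
$$\sigma(c)(x_1,\dots,x_d)=\langle c,[x_1]\cdots[x_d]\rangle,\qquad x_i\in G .$$
In other words, it is the value of $c$ on the torus given by $x_1,\dots,x_d$. We have $\sigma(\iota_gc)=\sigma(c)(g,\dots)$ and $\sigma\circ j=\sigma$. The map $\sigma:H^*(G,\F_p)\to\Lambda(V)$ is a surjective ring homomorphism, and its kernel is generated by $\beta V$.

\begin{lem}\label{lem:symbol}
Let $w\in H^2(G,A)$ and put $w_{ik}=\sigma(w)(x_i,x_k)\in A$. Then
$$\sigma(q(w))(x_1,x_2,x_3,x_4)=b(w_{12},w_{34})-b(w_{13},w_{24})+b(w_{14},w_{23}).$$
\end{lem}

\begin{proof}
The pullback of $w$ to $T^4$ is $\varphi_*\tilde w$. Here $\tilde w=\sum_{i<k}t_it_k\otimes e_{ik}\in H^2(T^4,\Z^6)$, and $\varphi:\Z^6\to A$ sends $e_{ik}$ to $w_{ik}$. Since $\Z^6$ is free, $q(\varphi(x))=B(x,x)$ for some bilinear $B$. Expanding $B_*(\tilde w\cup\tilde w)$ gives the formula.
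\end{proof}

\subsection{Partition rank and analytic rank}

Let $\alpha$ be a $d$-linear form on an $\F_p$-vector space. Its \emph{partition rank} $\PR(\alpha)$ \cite{Na} is the least number of summands needed to write $\alpha$ as a sum of products of two multilinear forms in complementary nonempty sets of variables. Its \emph{bias} and \emph{analytic rank} \cite{GW} are
$$\bias(\alpha)=\E\,e\big(\alpha(x_1,\dots,x_d)/p\big)=\Pr\big[\alpha(x_1,\dots,x_{d-1},-)=0\big]$$
and $\AR(\alpha)=-\log_p\bias(\alpha)$. All averages and probabilities are uniform.

\begin{thm}[{\cite[Theorem 1.1]{CY}}]\label{thm:CY}
For each $d\ge2$ there is a constant $C_d$ such that $\PR(\alpha)\le C_d\AR(\alpha)$ for every $d$-linear form $\alpha$ over every finite field.
\end{thm}

We need only $d=3,4$. The earlier bound of Moshkovitz and Zhu \cite{MZ} could be used instead, at the price of a logarithmic factor in our exponents.

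\section{Symmetry defects}\label{sec:defect}

In this section $G$ is any finite group.

\subsection{The index of an anomaly}

\begin{defn}\label{def:ind}
Let $\omega\in H^4(G)$.
\begin{enumerate}
\item $\ind(\omega)$ is the least rank of a nondegenerate braided fusion category with a braided $G$-action of anomaly $\omega$.
\item $\ind^\pt(\omega)$ is the least order of a metric group $(A,q)$ such that $\omega=q(w)$ for some $w\in H^2(G,A)$.
\item $\ind_b(\omega)=\min_K[G:K]\ind(\omega|_K)$ and $\ind_b^\pt(\omega)=\min_K[G:K]\ind^\pt(\omega|_K)$, where $K$ runs over the subgroups of $G$.
\end{enumerate}
The minimum of the empty set is $\infty$.
\end{defn}

By Section \ref{sec:actions}, $\ind\le\ind^\pt$ and $\ind_b\le\ind_b^\pt$. The number $\ind^\pt$ does not increase under pullback, and $\ind^\pt(\omega+\omega')\le\ind^\pt(\omega)\ind^\pt(\omega')$.

\subsection{A lower bound}

The following lemma is known; see \cite{BBCW,JMNR}.

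\begin{lem}\label{lem:rank}
An invertible $\CB$-module category $\CN$ has $\rk\CN\le\rk\CB$.
\end{lem}

\begin{proof}
Since $\CN$ is invertible, the multi-fusion category $\Fun_\CB(\CB\oplus\CN,\CB\oplus\CN)$ has two diagonal components with the fusion rules of $\CB$, and $\CN$ is an off-diagonal component. Its complexified Grothendieck ring is semisimple, and both diagonal corners are commutative. Hence each of the two diagonal idempotents has rank at most one in every simple factor. So $\rk\CN$ is the number of factors in which both are nonzero, while $\rk\CB$ is the number of factors in which the first is nonzero.
\end{proof}

\begin{thm}\label{thm:defect}
Let $G$ act on a nondegenerate braided fusion category $\CB$ with anomaly $\omega$. Let $g\in G$ have centralizer $H$. Then $\iota_g\omega\in H^3(H)$ vanishes on a subgroup $U\le H$ with $[H:U]\le\rk\CB$.
\end{thm}

\begin{proof}
Write $L$ for the free loop space. Let $\gamma:BH\to LP_2$ be adjoint to the composite $S^1\times BH\xrightarrow{\mu}BG\xrightarrow{f}P_2$. The space $LP$ is the homotopy fiber of
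$$L\kappa:LP_2\to LK(\C^\times,4)\simeq K(\C^\times,4)\times K(\C^\times,3),$$
and $L\kappa\circ\gamma=(\omega|_H,\iota_g\omega)$. Let $X\to BH$ be the pullback of $LP\to LP_2$ along $\gamma$. Its fiber is
$$F=LK(\C^\times,3)\simeq K(\C^\times,3)\times K(\C^\times,2).$$
Hence $\pi_1X=H$, and the fundamental class in $H^2(F,\C^\times)$ transgresses to $\pm\iota_g\omega$.

Let $S$ be the classifying space of the 2-groupoid of finite semisimple categories. There is a map $\mathrm{Tr}:LP\to S$, defined as follows. The space $P$ is the maximal subgroupoid of the one-object 3-category whose 1-morphisms are $\CB$-module categories. A point of $LP$ is an object together with an invertible endomorphism $\CN$. We send it to the category $\Hom(\mathrm{id},\CN)$. This is functorial for equivalences, as is the formation of Hom-categories in any 3-category. Concretely, $\Hom(\mathrm{id},\CN)=\Fun_\CB(\CB,\CN)\simeq\CN$, and a module category commuting with $\CN$ acts on it by conjugation.

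On the based loop space $\Omega P$, the map $\mathrm{Tr}$ just forgets the module structure. The group $\pi_2F=\C^\times$ comes from $\pi_2\Omega P$, which consists of the scalar automorphisms of the identity functor. So $\mathrm{Tr}$ sends $\lambda\in\pi_2F$ to the automorphism $\lambda$ of $\mathrm{Id}_\CN$.

Now let $\CN$ be the module category attached to $g$. Through $X\to LP\to S$, the group $H=\pi_1X$ permutes the simple objects of $\CN$. Let $U$ be the stabilizer of one of them. By Lemma \ref{lem:rank}, $[H:U]\le\rk\CB$. Over the covering $X_U\to X$ belonging to $U$, this object generates a distinguished summand of rank one. Categories of rank one form a component $K(\C^\times,2)$ of $S$, so we obtain a class in $H^2(X_U,\C^\times)$. By the previous paragraph it restricts to the fundamental class of $F$. Hence that class has zero transgression in the fibration $F\to X_U\to BU$. This means that $(\iota_g\omega)|_U=0$.
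\end{proof}

\begin{cor}
If $G$ is abelian, the order of $\omega$ is at most $\ind(\omega)$.
\end{cor}

\begin{proof}
By the transfer, the order of $\iota_g\omega$ divides $[G:U]\le\ind(\omega)$. Some $\iota_g\omega$ has order equal to the exponent of the group $\{\iota_g\omega\}_{g\in G}$. So it suffices to show that $H_4(G,\Z)=H_1\cdot H_3$.

Write $G=\prod\Z/n_i$ with $n_1\mid n_2\mid\cdots$. The Pontryagin ring is the homology of $\bigotimes_i\Lambda(x_i)\otimes\Gamma(y_i)$, where $\deg x_i=1$, $\deg y_i=2$ and $dy_i=n_ix_i$ \cite[Chapter V]{Br}. The cycles of degree four are spanned by products of some $x_l$ with one of the cycles $x_ix_kx_m$, $x_iy_i$ and $x_iy_k+(n_k/n_i)y_ix_k$, where $i<k$.
\end{proof}

\section{Anomalies of elementary abelian groups}\label{sec:main}

From now on $G$ is a finite dimensional vector space over $\F_p$.

\begin{defn}
For $\omega\in H^4(G)$, let $s(\omega)$ be the least integer $s$ such that each $\iota_g\omega$, $g\in G$, vanishes on a subspace of codimension at most $s$.
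\end{defn}

Clearly $s(\omega|_K)\le s(\omega)$ and $s(\omega\pm\omega')\le s(\omega)+s(\omega')$. Theorem \ref{thm:defect} says that
\begin{equation}\label{eq:lower}
p^{s(\omega)}\le\ind(\omega).
\end{equation}
Our aim is a converse. The first step turns $s(\omega)$ into a bound on the bias.

\begin{lem}\label{lem:bias}
Let $K\subset G$ have codimension $c$, and put $s=s(\omega|_K)$. Then $\AR(\sigma(\omega))\le4c+3s$.
\end{lem}

\begin{proof}
Put $\alpha=\sigma(\omega)$. For $g\in K$ there is a subspace $U_g$ of codimension at most $c+s$ in $G$ on which $\alpha(g,-,-,-)$ vanishes. For $x\in U_g$, the linear map $y\mapsto\alpha(g,x,y,-)$ sends $U_g$ into the annihilator of $U_g$. So its kernel has codimension at most $2(c+s)$ in $G$. Hence $\bias(\alpha)\ge p^{-c}\,p^{-(c+s)}\,p^{-2(c+s)}$.
\end{proof}

\subsection{Alternating forms of small partition rank}

The next lemma is a form of a theorem of Flanders \cite{Fl} that holds over small fields. The halving argument is in the spirit of \cite{HS}.

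\begin{lem}\label{lem:flanders}
Let $\mathcal L$ be a linear space of maps $E\to F$ of rank at most $\rho$. Then there are subspaces $E'\subset E$ and $F'\subset F$ with $\mathcal L(E')\subset F'$, $\codim E'\le2\rho$ and $\dim F'\le2\rho$. In particular, the members of a linear space of bilinear forms of rank at most $\rho$ vanish on a common subspace of codimension at most $4\rho$.
\end{lem}

\begin{proof}
We use induction on $\rho$, and may assume that some $L_0\in\mathcal L$ has rank $\rho>0$. Each $L\in\mathcal L$ induces a map $D(L):\ker L_0\to F/L_0(E)$. Let $d$ be its rank. Choose bases in which $L_0$ is an identity block of size $\rho$, and choose an invertible $d\times d$ submatrix of $D(L)$. Taking the Schur complement gives a $\rho\times\rho$ matrix $M$ with
$$\rho\ge\rk(L+tL_0)\ge d+\rk(M+t)\qquad(t=0,1).$$
The kernels of $M$ and $M+1$ meet trivially, so one of these matrices has rank at least $\rho/2$. Thus $d\le\rho/2$. Applying the induction hypothesis to the space of all $D(L)$ proves the first claim. For the second, take $F=E^*$ and intersect $E'$ with the annihilator of $F'$.
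\end{proof}

Let $W$ be a space of bilinear forms on a vector space $E$, closed under transposition. Let $W_{12|34}\cong W\otimes W$ be the span of the forms $a(x_1,x_2)a'(x_3,x_4)$ with $a,a'\in W$. Define $W_{13|24}$ and $W_{14|23}$ likewise. The group $S_4$ permutes these three spaces. We call $W$ \emph{regular} if their sum is direct and every antisymmetric member of $W$ is alternating.

\begin{lem}\label{lem:regular}
The restriction of $W$ to some subspace of codimension at most $33\dim W$ is regular.
\end{lem}

\begin{proof}
Suppose that $t_1+t_2+t_3=0$ is a nontrivial relation among elements of the three spaces. Let $k\ge1$ be the largest of their ranks as elements of $W\otimes W$. After permuting the variables, we have
$$t_1=\sum_{i=1}^ka_i(x_1,x_2)\,a_i'(x_3,x_4),$$
where the $a_i$ are linearly independent and so are the $a_i'$. For fixed $x_3$ and $x_4$, each of $t_2,t_3$ is a bilinear form in $(x_1,x_2)$ of rank at most $k$. Therefore
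\begin{equation}\label{eq:lowrank}
\rk\Big(\sum_ia_i'(x,y)\,a_i\Big)\le2k\qquad\text{for all }x,y\in E.
\end{equation}
The maps $L_x:E\to\F_p^k$, $y\mapsto(a_i'(x,y))_i$, form a linear space. Let $\rho$ be their largest rank.

Suppose that $\rho\ge k/4$, and fix $x$ with $\rk L_x=\rho$. As $y$ varies, the forms in \eqref{eq:lowrank} fill a subspace of $W$ of dimension $\rho$. By Lemma \ref{lem:flanders}, they vanish on a subspace of codimension at most $8k\le32\rho$.

Suppose that $\rho<k/4$. Lemma \ref{lem:flanders} gives $E'$ of codimension less than $k/2$ and $F'\subset\F_p^k$ of dimension less than $k/2$, with $L_x(E')\subset F'$ for all $x$. The forms $\sum c_ia_i'$ with $c\perp F'$ vanish on $E'$, and they fill a subspace of $W$ of dimension more than $k/2$.

In both cases, restriction lowers $\dim W$ by some $m\ge1$ at the cost of codimension at most $32m$.

Now suppose that $a\in W$ is antisymmetric but not alternating. Then $p=2$, and $x\mapsto a(x,x)$ is a nonzero linear function. Restricting to its kernel lowers the dimension of the space of functions $\{x\mapsto a'(x,x)\mid a'\in W\}$.

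Neither of these two dimensions grows under restriction, and both are at most $\dim W$ at the start. So repeating the two kinds of steps ends in a regular space, and the total codimension is at most $32\dim W+\dim W$.
\end{proof}

\begin{prop}\label{prop:alt}
Let $\alpha$ be an alternating 4-linear form on $G$, and let $R=\PR(\alpha)$. Then there are a subspace $U$ of codimension at most $132R$, a metric group $(A,q)$ with $A=\F_p^m$ and $m\le4R$, and a class $w\in H^2(U,A)$, such that $\alpha|_U=\sigma(q(w))$.
\end{prop}

\begin{proof}
Take a shortest decomposition of $\alpha$. Let $R_1$ of its terms have a linear factor, and let the other $R_2$ be products of two bilinear forms. Restrict to the common kernel of the linear factors. Let $W$ be spanned by the bilinear factors and their transposes, so that $\dim W\le4R_2$. Lemma \ref{lem:regular} gives a subspace $U$ of codimension at most $R_1+132R_2$ on which $W$ is regular.

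On $U$ we have a unique decomposition of $\alpha$ in $W_{12|34}\oplus W_{13|24}\oplus W_{14|23}$. Let $t\in W\otimes W$ be its first component. The group $S_4$ acts on $\alpha$ by the sign, so uniqueness gives
$$\alpha=t(x_1,x_2;x_3,x_4)-t(x_1,x_3;x_2,x_4)+t(x_1,x_4;x_2,x_3).$$
It also shows that $t$ is antisymmetric in each pair of variables and symmetric under exchange of the two pairs. By regularity we can therefore write $t=\sum_{i,k\le m}c_{ik}\,a_i\otimes a_k$. Here the $a_i\in W$ are alternating, $m\le4R$, and $(c_{ik})$ is an invertible symmetric matrix.

Let $A=\F_p^m$ and $b(x,y)=\frac1p\sum c_{ik}x_iy_k$. There is a quadratic form $q$ with polarization $b$. For odd $p$, halve $b(x,x)$ in $\frac1p\Z/\Z$. For $p=2$, take $\frac14\sum c_{ii}x_i^2+\frac12\sum_{i<k}c_{ik}x_ix_k$ with integer lifts. Choose $w$ with $\sigma(w)=(a_1,\dots,a_m)$, and apply Lemma \ref{lem:symbol}.
\end{proof}

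\subsection{Classes with zero symbol}

Define a map
$$\theta:V\otimes\Lambda^2V\to H^4(G),\qquad v\otimes\sigma(c)\mapsto j(\beta v\cup c),\quad c\in H^2(G,\F_p).$$
It is well defined, because $\beta v\cup\beta v'=\beta(v\cup\beta v')$ lies in $\ker j$. Its image is the kernel of $\sigma$, and it commutes with restriction. We regard $T\in V\otimes\Lambda^2V$ as a trilinear form $T(x;y,z)$, and put
$$\tau(g,x,y)=T(x;g,y)+T(y;g,x).$$
Thus $\tau(g,-,-)$ is the polarization of the quadratic form $x\mapsto T(x;g,x)$.

View $x\in G$ as a homomorphism $\Z/p\to G$. Let $u$ be the standard generator of $H^1(\Z/p,\F_p)$. Since $\iota_g(\beta v\cup c)=\beta v\cup\iota_gc$, we have
\begin{equation}\label{eq:lens}
x^*\iota_g\theta(T)=T(x;g,x)\cdot j(\beta u\cup u),
\end{equation}
and $j(\beta u\cup u)$ generates $H^3(\Z/p)$.

\begin{lem}\label{lem:tau}
If $\tau$ vanishes on $U\times U\times U$, then $\theta(T)|_U=0$.
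\end{lem}

\begin{proof}
For $x,y\in U$ we have $T(x;x,y)=\tau(x,x,y)=0$. So $T|_U$ is alternating in all three variables. Hence it is a linear combination of tensors of the form
$$v_1\otimes(v_2\wedge v_3)-v_2\otimes(v_1\wedge v_3)+v_3\otimes(v_1\wedge v_2).$$
The map $\theta$ sends such a tensor to $j\beta(v_1\cup v_2\cup v_3)=0$.
\end{proof}

\begin{prop}\label{prop:zero}
If $\sigma(\omega)=0$, then $\omega$ vanishes on a subspace of codimension at most $8s(\omega)$.
\end{prop}

\begin{proof}
Write $\omega=\theta(T)$ and $s=s(\omega)$. By \eqref{eq:lens}, each quadratic form $x\mapsto T(x;g,x)$ vanishes on a subspace of codimension at most $s$. So the bilinear forms $\tau(g,-,-)$ have rank at most $2s$, and they form a linear space. Apply Lemmas \ref{lem:flanders} and \ref{lem:tau}.
\end{proof}

\subsection{Comparison of the indices}

Put $C=504\,C_4+8$, with $C_4$ as in Theorem \ref{thm:CY}.

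\begin{thm}\label{thm:structure}
For every $\omega\in H^4(G)$ there is a subspace $K\subset G$ with
$$[G:K]\cdot\ind^\pt(\omega|_K)\le p^{\,Cs(\omega)}.$$
\end{thm}

\begin{proof}
Put $s=s(\omega)$ and $R=\PR(\sigma(\omega))$. By Lemma \ref{lem:bias} and Theorem \ref{thm:CY}, $R\le3C_4s$. Take $U$, $(A,q)$ and $w$ from Proposition \ref{prop:alt}, and let $\omega'=\omega|_U-q(w)$. Then $\sigma(\omega')=0$.

Applying \eqref{eq:lower} to $q(w)$ gives $s(q(w))\le4R$, so $s(\omega')\le s+4R$. By Proposition \ref{prop:zero}, $\omega'$ vanishes on a subspace $K\subset U$ of codimension at most $8s+32R$ in $U$. Thus $\omega|_K=q(w|_K)$, and
$$\log_p\big([G:K]\,|A|\big)\le132R+(8s+32R)+4R\le Cs.\qedhere$$
\end{proof}

The broken symmetry can be restored one generator at a time.

\begin{lem}\label{lem:restore}
If $K\subset G$ is a hyperplane, then $\ind^\pt(\omega)\le p^{2s(\omega)+2}\ind^\pt(\omega|_K)$.
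\end{lem}

\begin{proof}
Write $G=K\oplus\F_pg$, and let $\pi:G\to K$ be the projection. Let $v\in V$ satisfy $v(K)=0$ and $v(g)=1$. We regard classes on $K$ as classes on $G$ through $\pi$. By the K\"unneth formula,
$$\omega=j(c_4+v\cup c_3+\beta v\cup c_2),$$
where $c_4$ and $c_3$ are classes on $K$ and $c_2\in H^2(G,\F_p)$. Here $j(c_4)=\omega|_K$ and $j(c_3)=(\iota_g\omega)|_K$.

The class $j(c_3)$ vanishes on the common kernel in $K$ of $s=s(\omega)$ linear forms $u_1,\dots,u_s$. Restriction to this kernel is surjective on $\F_p$-cohomology, and its kernel is generated by the $u_i$ and $\beta u_i$. Moreover $\beta u\cup u'\equiv u\cup\beta u'$ modulo the image of $\beta$. Hence $c_3=\beta e_0+\sum_iu_i\cup e_i$ for some classes $e_i$ of degree two. Since $j(v\cup\beta e_0)=j(\beta v\cup e_0)$, we get
$$\omega=\pi^*(\omega|_K)+j\big(\beta v\cup(c_2+e_0)\big)+\sum_{i=1}^sj\big((v\cup u_i)\cup e_i\big).$$
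Each of the last $s+1$ terms has the form $j(a\cup a')$ with $a,a'$ of degree two. This is $q(w)$ for $A=\F_p^2$, $q(x,y)=xy/p$ and $w=(a,a')$.
\end{proof}

\begin{thm}\label{thm:main}
For every prime $p$, every elementary abelian $p$-group $G$ and every $\omega\in H^4(G)$,
\begin{enumerate}
\item $\ind_b(\omega)\le\ind_b^\pt(\omega)\le\ind_b(\omega)^C$;
\item $p^{s(\omega)}\le\ind(\omega)\le\ind^\pt(\omega)\le p^{5Cs(\omega)^2}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose $K$ with $\ind_b(\omega)=[G:K]\ind(\omega|_K)$. Apply Theorem \ref{thm:structure} and \eqref{eq:lower} to $\omega|_K$. This gives
$$\ind_b^\pt(\omega)\le[G:K]\,p^{Cs(\omega|_K)}\le[G:K]\ind(\omega|_K)^C\le\ind_b(\omega)^C.$$

(2) Put $s=s(\omega)$ and take $K$ from Theorem \ref{thm:structure}. Apply Lemma \ref{lem:restore} along a flag from $K$ to $G$, which has at most $Cs$ steps. Since $s$ is an integer, we obtain
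$$\log_p\ind^\pt(\omega)\le Cs+Cs(2s+2)\le5Cs^2.\qedhere$$
\end{proof}

\begin{rem}\label{rem:dim}
The Frobenius--Perron dimension of a fusion category is at least its rank, with equality for pointed categories. So Theorem \ref{thm:main} remains true if $\ind$ is defined with the dimension in place of the rank. It also remains true if only unitary categories and actions are allowed.
\end{rem}

\subsection{The index and the bulk partition functions}

For a closed connected oriented 4-manifold $Y$, let $Z_\omega(Y)$ be the average of $e(\langle\varphi^*\omega,[Y]\rangle)$ over all homomorphisms $\varphi:\pi_1Y\to G$. This is the Dijkgraaf--Witten partition function of $\omega$ divided by that of $0$. Put
$$z(\omega)=Z_\omega(T^4)\,Z_\omega(S^1\times L(p,1)).$$

\begin{thm}\label{thm:bulk}
Let $p$ be odd, and put $C'=\max(136\,C_4,2C_3)$. Then $z(\omega)>0$ and
$$z(\omega)^{-1/11}\le\ind_b(\omega)\le\ind_b^\pt(\omega)\le z(\omega)^{-C'}.$$
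\end{thm}

\begin{proof}
Since $p$ is odd, $\Lambda(V)$ is a subring of $H^*(G,\F_p)$. So $\omega=j(\alpha)+\theta(T)$, with $\alpha=\sigma(\omega)$. Elements of $\Lambda^3V$ vanish on cyclic subgroups, so \eqref{eq:lens} holds with $\omega$ in place of $\theta(T)$. Hence $Z_\omega(T^4)=\bias(\alpha)$ and
$$\delta:=Z_\omega(S^1\times L(p,1))=\E_{g,x}\,e\big(T(x;g,x)/p\big)=\Pr_x\big[T(x;-,x)=0\big].$$
Both numbers are positive.

We first prove the lower bound. Let $K$ attain $\ind_b(\omega)$, let $c=\codim K$ and let $s=s(\omega|_K)$. By \eqref{eq:lower}, $p^{c+s}\le\ind_b(\omega)$. As in the proof of Proposition \ref{prop:zero}, there is a subspace $U$ of codimension at most $8s$ in $K$ on which $\tau(g,-,-)$ vanishes for all $g\in K$. As $p$ is odd, $T(x;g,x)=0$ for $g\in K$ and $x\in U$.

For $x\in U$, the condition $T(x;-,x)=0$ therefore consists of $c$ quadratic equations, and $x=0$ is a solution. By Warning's second theorem \cite{Wa}, there are at least $p^{-2c}|U|$ solutions. So $\delta\ge p^{-3c-8s}$. Together with Lemma \ref{lem:bias}, this gives
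$$z(\omega)\ge p^{-7c-11s}\ge\ind_b(\omega)^{-11}.$$

For the upper bound, the Cauchy--Schwarz inequality and the absolute value of a Gauss sum give
$$\delta^2\le\E_g\big|\E_x\,e(T(x;g,x)/p)\big|^2=\E_g\,p^{-\rk\tau(g,-,-)}=\bias(\tau).$$
Thus $\PR(\tau)\le2C_3\log_p(1/\delta)$. Every term in a decomposition of a trilinear form has a linear factor. By Lemma \ref{lem:tau}, $\theta(T)$ therefore vanishes on a subspace $U_1$ of index at most $\delta^{-2C_3}$.

Next apply Proposition \ref{prop:alt} to $\alpha$, and call the resulting subspace $U_2$. We may choose the components of $w$ in the exterior subring. Then $q(w)$ is the image under $j$ of an element of that subring, and it has symbol $\alpha|_{U_2}$. So $q(w)=j(\alpha)|_{U_2}$, and $\omega=q(w)$ on $U_1\cap U_2$. Finally,
$$[G:U_2]\,|A|\le p^{136\PR(\alpha)}\le\bias(\alpha)^{-136C_4}.\qedhere$$
\end{proof}

\subsection{Exact values and generic anomalies}

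When $w$ is sufficiently nondegenerate, the pointed category is exactly minimal.

\begin{prop}\label{prop:exact}
Let $(A,q)$ be a metric group with $A=\F_p^m$, and let $w\in H^2(G,A)$. Suppose that $\chi\circ\sigma(w)$ has rank at least $6m$ for every nonzero linear form $\chi$ on $A$. Then $\ind(q(w))=\ind_b(q(w))=p^m$.
\end{prop}

\begin{proof}
Put $\omega=q(w)$. Clearly $\ind_b(\omega)\le\ind(\omega)\le p^m$. By \eqref{eq:lower}, it suffices to show that $s(\omega|_K)\ge m$ whenever $\codim K<m$.

On such a $K$, each form $\chi\circ\sigma(w)$ has rank at least $4m$, so their radicals do not cover $K$. Choose $g\in K$ outside all of them. Then $\ell=\sigma(w)(g,-):K\to A$ is surjective.

Suppose that $\iota_g\omega$ vanishes on a subspace $U$ of codimension less than $m$ in $K$. Choose $x\in U$ with $\ell(x)\ne0$. For $y,y'\in U\cap\ker\ell$, Lemma \ref{lem:symbol} gives
$$0=\sigma(\omega)(g,x,y,y')=b\big(\ell(x),\sigma(w)(y,y')\big).$$
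Let $\chi=b(\ell(x),-)$, which is nonzero. Then $\chi\circ\sigma(w)$ vanishes on a subspace of codimension less than $3m$ in $G$. Its rank is therefore less than $6m$, a contradiction.
\end{proof}

\begin{exam}\label{ex:exact}
Let $A=\F_{p^m}$ and $G=A^6$, and let $q$ be any nondegenerate quadratic form on the group $A$. Let $\sigma(w)$ be the standard $A$-valued symplectic form on $G$. Every nonzero $\chi\circ\sigma(w)$ is nondegenerate. So for $m\ge1$, the anomaly $q(w)$ has order $p$ and index exactly $p^m$.
\end{exam}

\begin{prop}\label{prop:generic}
Let $\omega\in H^4(\F_p^n)$ be uniformly random. With probability tending to $1$ as $n\to\infty$,
$$p^{\,n-\lceil3\sqrt n\rceil}\le\ind_b(\omega)\le p^n\qquad\text{and}\qquad\ind^\pt(\omega)>p^{\,n^2/20}.$$
In particular, since $s(\omega)\le n$, the exponent $2$ in the last inequality of Theorem \ref{thm:main}(2) cannot be lowered.
\end{prop}

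\begin{proof}
Taking $K=0$ gives $\ind_b(\omega)\le p^n$. The symbol $\alpha=\sigma(\omega)$ is uniformly distributed in $\Lambda^4V$. Put $k=\lceil3\sqrt n\rceil$. Consider linearly independent tuples $g,x_1,\dots,x_k$ such that $\alpha(g,-,-,-)$ vanishes on the span of the $x_i$. Their expected number is at most $p^{(k+1)n-\binom k3}$, which tends to $0$. If there is no such tuple, then $s(\omega|_K)\ge\dim K-k$ for every $K$, and \eqref{eq:lower} gives the first claim.

For the second claim, only the Sylow $p$-subgroup of $A$ contributes to $q(w)$. There are at most $2^m$ abelian groups $A$ of order $p^m$. Each carries at most $2^mp^{m^2}$ quadratic forms, and has $|H^2(G,A)|\le p^{mn(n+1)/2}$. So the groups with $m\le n^2/20$ produce at most $p^{(11/400+o(1))n^4}$ classes. On the other hand, $|H^4(G)|\ge p^{\binom n4}$ and $11/400<1/24$.
\end{proof}

\section{Topological orders}\label{sec:phys}

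\subsection{Boundaries of a symmetry protected phase}

We use the usual dictionary between categories and phases \cite{BBCW,LKW}. A class $\omega\in H^4(G)$ labels a 3+1D bosonic symmetry protected phase. A gapped boundary consists of an unbroken subgroup $K$ and an anyon theory $\CB$ with a $K$-action of anomaly $\omega|_K$. It has $[G:K]\rk\CB$ ground states on the torus. When $K=G$, the equivariantization $\CB^G$ is a braided fusion category over $\Rep(G)$. It has a minimal modular extension exactly when $\omega=0$, and this is the case treated in \cite{Sun}.

In Theorem \ref{thm:defect}, the simple objects of $\CN$ are the types of $g$-defects. Such a defect is the end of a flux line in the bulk, and the remaining symmetry acts on it with anomaly $\iota_g\omega$. A subgroup on which this class is nonzero cannot fix the defect. So there must be many types of defects, and therefore many types of anyons.

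\subsection{The smallest boundary}

Let $G=(\Z/p)^n$. Theorem \ref{thm:main} says that two elementary mechanisms already come within a power of the smallest possible boundary. These are symmetry breaking and symmetry fractionalization on abelian anyons. By Remark \ref{rem:dim}, the same holds when size is measured by the total quantum dimension.

The numbers $Z_\omega(T^4)$ and $Z_\omega(S^1\times L(p,1))$ are the fractions of ground states of the gauged bulk, on $T^3$ and on $L(p,1)$, that survive the twist by $\omega$. For odd $p$, Theorem \ref{thm:bulk} is thus a quantitative boundary-bulk relation. The factor by which the twist reduces these two bulk degeneracies agrees, up to a power, with the least degeneracy of a gapped boundary.

\end{document}
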